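\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem*{quesA}{Question A}
\newtheorem*{quesB}{Question B}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\DPic}{\operatorname{DPic}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\svect}{\underline{\textup{vect}}\mbox{-}\mathbb{X}}

\begin{document}

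\title[On derived Picard groups of tensor products]
{On derived Picard groups of tensor products with linear quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the derived Picard group of $H\otimes\kk A_{r-1}$ through a centralizer in a group independent of $r$. Here $H$ is a simply connected fractionally Calabi--Yau incidence algebra, and $r\geq3$ does not divide its Calabi--Yau denominator. For Dynkin quivers this determines the group in terms of braid groups of complex reflection groups.
\end{abstract}

\maketitle

\section{Introduction}

The derived Picard group $\DPic(A)$ of a finite dimensional algebra $A$, due to Rouquier and Zimmermann \cite{RZ} and to Yekutieli \cite{Ye}, consists of the standard autoequivalences of $D^b(A)$. When $A$ is triangular, every triangle autoequivalence is standard \cite{Ch}. The group was computed for hereditary algebras by Miyachi and Yekutieli \cite{MY} and for canonical algebras by Lenzing and Meltzer \cite{LM}. It is also known for several families of selfinjective algebras; see \cite{No} and the references there.

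Write $A_n$ for the linear quiver with $n$ vertices. Kussin, Lenzing and Meltzer \cite[Theorem 6.1]{KLM} identified the stable category $\svect$ of vector bundles on a weighted projective line of weight type $(p,q,r)$ with
$$D^b(\kk A_{p-1}\otimes\kk A_{q-1}\otimes\kk A_{r-1}).$$
For type $(2,3,r)$ this is the stable category of graded invariant subspaces of nilpotent operators \cite{KLM2}. With any number of factors one obtains the graded singularity categories of Brieskorn--Pham singularities \cite{FU}. If $\frac1p+\frac1q+\frac1r\geq1$, the autoequivalences of $\svect$ are given by \cite{MY,LM}. We know of no published computation of the whole group for the other weight triples.

Many symmetries are known in neighbouring settings. Fraser \cite{Fr} and Goncharov and Shen \cite{GS} constructed braid group actions on cluster algebras of Grassmannians and of configurations of flags, and categorical versions have been announced by Fraser and Keller. Caorsi and Cecotti \cite{CC} studied autoequivalences of cluster categories as $S$-duality groups, and complex reflection groups appear in the tubular case in \cite{CD}. For the derived Picard group, the main difficulty is to show that a given list of symmetries is complete.

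Let $H$ be the incidence algebra, over an algebraically closed field $\kk$, of a finite poset whose order complex is connected and simply connected. Assume that $H$ is fractionally Calabi--Yau, and fix $h\geq1$ such that the $h$-th power of its Serre functor is a shift. Up to derived equivalence, every tensor product of path algebras of Dynkin quivers is of this kind. For $\kk A_{p-1}\otimes\kk A_{q-1}$ one can take $h=\operatorname{lcm}(p,q)$.

\begin{quesA}
How does $\DPic(H\otimes\kk A_{r-1})$ depend on $r$?
\end{quesA}

We answer this by comparison with $r=\infty$. Let $\widehat H$ be the repetitive algebra of $H$. Then $K^b(\proj\widehat H)$ is the bounded derived category of finite dimensional graded $H[t]$-modules, so it carries a degree shift $(1)$. We write $\Se$ for Serre functors and $C_G(x)$ for centralizers.

\begin{thmA}[Proposition \ref{coprime} and Theorem \ref{main}]
Assume that $r\geq3$ does not divide $h$, and put $\Theta=(r)[-2]$. Then
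$$\DPic(H\otimes\kk A_{r-1})\cong C_{\DPic(\widehat H)}(\Theta)/\langle\Theta\rangle .$$
The quotient of this group by its central subgroup $\langle\Se,[1]\rangle$ depends on $r$ only through $\gcd(r,h)$. If $\gcd(r,h)=1$, the centralizer is $\DPic(H)\times\langle(1)\rangle$.
\end{thmA}

The proof deforms suitable exceptional matrix factorizations of $t^r$ to factorizations of $0$, without changing the dimensions of morphism spaces, and then unrolls them to bounded complexes. The first step is in the spirit of Maranda's theorem on lattices \cite{Ma}. The second is an instance of the known principle that rigid objects are gradable; compare \cite{KMV}.

\begin{quesB}
What is $\DPic(\kk Q\otimes\kk A_{r-1})$ for a Dynkin quiver $Q$?
\end{quesB}

Let $h_Q$ be the Coxeter number. Put $h=h_Q/2$ in types $A_1$, $D_{2m}$, $E_7$, $E_8$, and $h=h_Q$ otherwise. Let $\mathbf B$ be the Artin braid group of $Q$ and $\gamma\in\mathbf B$ a bipartite product of its standard generators. Let $\Gamma$ be the group of diagram automorphisms in type $D_{2m}$, and the trivial group in the other types.

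\begin{thmB}[Theorem \ref{dynkin}]
Let $\kk=\mathbb C$. Assume that $r\geq3$ does not divide $h$, and put $d=\gcd(r,h)$. There is a central extension
$$1\to\langle\Se,[1]\rangle\to\DPic(\kk Q\otimes\kk A_{r-1})\to
\big(C_{\mathbf B}(\gamma^d)/\langle\gamma^d\rangle\big)\rtimes\Gamma\to1 .$$
\end{thmB}

By a theorem of Bessis \cite{Be}, $C_{\mathbf B}(\gamma^d)$ is the braid group of a complex reflection group. For instance, for weight type $(3,5,15m)$ with $m\geq2$, the group $\Aut(\svect)/\langle\Se,[1]\rangle$ is the Artin group of type $E_8$ modulo its centre.

The case $r=2$ of Question B is in \cite{MY}. Thus, for each $Q$, only the finitely many divisors $r\geq3$ of $h$ remain. We do not treat these in general, and Example \ref{sharp} shows that the formula can fail for them.

Section \ref{S2} fixes the categories and settles the coprime case. The deformation is constructed in Section \ref{S3} and applied in Section \ref{S4} to prove Theorem A. Section \ref{S5} contains the proof of Theorem B and the resulting groups for $D_4$, $E_6$, $E_7$ and $E_8$.

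\section{Tilting objects and the coprime case}\label{S2}

We keep the assumptions on $H$ and $h$. Denote by $\nu$ the Serre functor of $D^b(H)$, and by $P_i$, $S_i$, $I_i$ the indecomposable projective, simple and injective modules, where $\Hom(P_i,P_j)\neq0$ if and only if $i\leq j$. The order complex has no first cohomology with coefficients in $\kk^*$ or $\Z$. This means:
\begin{itemize}
\item[(H1)] an automorphism of $H$ fixing the vertex idempotents is inner;
\item[(H2)] for a $\Z$-grading of $H$ with these idempotents in degree zero, there are integers $m_i$ such that $\Hom(P_i,P_j)$ has degree $m_j-m_i$ for all $i\leq j$.
\end{itemize}
We write $\Hom^*(E,E')=\bigoplus_n\Hom(E,E'[n])$, and $D$ for the $\kk$-dual. An object $E$ is \emph{exceptional} if $\Hom^*(E,E)=\kk$.

\subsection{Graded matrix factorizations}
Let $R=H[t]$ with $\deg t=1$, and let $r\geq3$. For $s\in\kk$, a \emph{factorization} of $st^r$ is a sequence of finitely generated graded projective $R$-modules $E^n$ and degree zero maps $\delta^n:E^n\to E^{n+1}$, $n\in\Z$, such that
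$$E^{n+2}=E^n(r),\qquad \delta^{n+2}=\delta^n(r),\qquad \delta\circ\delta=st^r .$$
Their homotopy category $\M_s$ is a Hom-finite Krull--Schmidt triangulated category with $[2]=(r)$. Put $\T_r=\M_1$. This is the graded singularity category of $R/(t^r)$. As usual, a factorization of $t^r$ with arbitrary finitely generated terms also defines an object of $\T_r$, short exact sequences give triangles, and morphisms out of a factorization with projective terms are homotopy classes.

Let $\mathcal D$ be the bounded homotopy category of finitely generated graded projective $R$-modules, and let $\T_\infty\subset\mathcal D$ consist of the complexes with finite dimensional cohomology. For $r=\infty$, congruences modulo $r$ are to be read as equalities.

Let $3\leq r\leq\infty$. Letting $t$ act by zero gives a functor $\iota:D^b(H)\to\T_r$. Explicitly, $\iota M$ is the tensor product of $M$ with the factorization $(t,t^{r-1})$, or with the complex $\kk[t](-1)\xrightarrow{t}\kk[t]$ if $r=\infty$. Put
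$$X_i=\iota P_i,\qquad X=\bigoplus\nolimits_iX_i,\qquad \X=\iota D^b(H).$$
The subcategories $\X(j)$ generate $\T_r$. For finite $r$, any $r-1$ consecutive ones suffice, because $R/(t^r)$ is zero in the singularity category.

The following facts are elementary for $H=\kk$ and follow in general from the K\"unneth formula. For finite $r$ we have $\T_r\simeq D^b(H\otimes\kk A_{r-1})$. For all $r$, the Serre functor of $\T_r$ is
$$\Se=\nu(-1)[1],$$
the functor $\iota$ is fully faithful, and
\begin{equation}\label{homs}
\begin{aligned}
&\Hom^*(\iota M,\iota M'(-1)[1])=\Hom^*(M,M'),\\
&\Hom^*(\X,\X(j))=0\quad\text{for }j\not\equiv0,-1\pmod r .
\end{aligned}
\end{equation}
Note that $\Se^{-a}\X=\X(a)$. For finite $r$, the subcategories $\X=\X(r)$, $\X(r-1),\dots,\X(2)$ form a semiorthogonal decomposition. Hence
\begin{equation}\label{perp}
\X=\{E\in\T_r\mid\Hom^*(\Se^{-a}X,E)=0\text{ for }2\leq a\leq r-1\}.
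\end{equation}
A factorization is \emph{minimal} if it has no nonzero contractible summand. Its maps then lie in the radical. So for a minimal factorization $E$ of $t^r$,
\begin{equation}\label{betti}
\dim\Hom(E,\iota S_i(j)[n])=\text{multiplicity of }P_i[t](j)\text{ in }E^{-n}.
\end{equation}

\subsection{A criterion for triviality}
By \eqref{homs} and Serre duality, the objects $\Se^aX_i$ form a tilting subcategory of $\T_r$, where $0\leq a\leq r-2$ for finite $r$ and $a\in\Z$ for $r=\infty$. Its only nonzero morphisms are
$$\End(\Se^aX)=H,\qquad \Hom(\Se^aX,\Se^{a+1}X)=DH .$$
Thus $\T_\infty\simeq K^b(\proj\widehat H)$. For finite $r$ we get a truncation of $\widehat H$, as in Ladkani \cite{La}.

Let $G_r$ be the group of isomorphism classes of standard autoequivalences of $\T_r$, that is, of those given by complexes of bimodules over this tilting subcategory. Equivalences induced by dg functors are standard. So $G_r=\DPic(H\otimes\kk A_{r-1})$ for finite $r$, and $G_\infty=\DPic(\widehat H)$.

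\begin{lem}\label{rigid}
Let $3\leq r\leq\infty$. If $g\in G_r$ satisfies $gX_i\cong X_i$ for all $i$, then $g=1$.
\end{lem}

\begin{proof}
An equivalence commutes with the Serre functor, so $g$ fixes every $\Se^aX_i$. Hence it is induced by an automorphism of the tilting subcategory which fixes the objects. By (H1) we may assume that this automorphism is the identity on every copy of $H$. It then acts on each copy of $DH$ by a bimodule automorphism. This is a scalar, since $H$ has centre $\kk$. Conjugating by suitable scalars on the objects $\Se^aX$, we make all these scalars equal to $1$.
\end{proof}

In particular, $N=\langle\Se,[1]\rangle$ is central in $G_r$. For finite $r$ put
$$d=\gcd(r,h),\qquad\Theta=(r)[-2]\in G_\infty .$$
The functor $\Se^h$ is $(-h)$ up to shift, and $d\in\Z r+\Z h$. Therefore
\begin{equation}\label{central}
(d)\in N\ \text{ in }G_r,\qquad\langle N,(d)\rangle=\langle N,\Theta\rangle\ \text{ in }G_\infty .
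\end{equation}
So every element of $G_r$ commutes with $(d)$, and $C_{G_\infty}(\Theta)=C_{G_\infty}((d))$.

\subsection{The coprime case}
The group $\DPic(H)$ acts on all the categories above by tensoring over $H$.

\begin{prop}\label{coprime}
Assume that $r\geq3$ and $d=1$. Then $C_{G_\infty}(\Theta)=\DPic(H)\times\langle(1)\rangle$, and this group maps onto $G_r$ with kernel $\langle\Theta\rangle$.
\end{prop}

\begin{proof}
Let $g$ be an element of $G_r$ or of $G_\infty$ which commutes with $(1)$, and put $E=gX_i$. By \eqref{homs} we have $\Hom(E,E(1))=0$. So $E$ is a direct summand of the cone $E/tE$ of $t:E(-1)\to E$. Since $t$ acts by zero on $E/tE$, this object splits according to internal degree into objects of the categories $\X(j)$. As $E$ is indecomposable, $gX_i=\iota M_i(j_i)$ for some $M_i$ and $j_i$.

Let $i\leq l$. Then $\Hom(gX_i,gX_l)\neq0$, so $j_l-j_i\equiv0$ or $-1$. In the second case \eqref{homs} gives $\Hom^*(M_i,M_l)\neq0$, and hence $\Hom^*(gX_i,gX_l(1))\neq0$. This contradicts $\Hom^*(X,X(1))=0$. The poset is connected, so $g\X\subset\X(j)$ for a single $j$. The same holds for $g^{-1}$, which gives $g\X=\X(j)$.

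Thus $(-j)g$ restricts to an element $g'$ of $\DPic(H)$, and $g=g'(j)$ by Lemma \ref{rigid}. Finally, $g'(j)$ is trivial on $\T_\infty$ only for $j=0$ and $g'=1$. It is trivial on $\T_r$ exactly when $j=mr$ and $g'=[-2m]$ for some $m$.
\end{proof}

Induction on the number of factors gives the following.

\begin{cor}
If $p_1,\dots,p_n\geq3$ are pairwise coprime, then $\DPic(\bigotimes_i\kk A_{p_i-1})$ is generated by $[1]$ and the degree shifts of the $n$ factors.
\end{cor}

\section{Lifting of exceptional factorizations}\label{S3}

In this section we assume $r=nd$ with $n\geq2$ and $d\geq2$, and put $v=t^d$. Then $2\leq d\leq r-2$, so \eqref{homs} gives
\begin{equation}\label{xsmall}
\Hom^*(\X,\X(d))=0=\Hom^*(\X,\X(-d)).
\end{equation}

\subsection{Families of factorizations}
A \emph{family} consists of factorizations $E_s=(E,\delta_s)$ of $st^r$, for $s\in\kk$, on fixed modules $E$, such that
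\begin{itemize}
\item[(i)] $\delta_s$ depends polynomially on $s$, and $\delta_s\equiv\delta_0$ modulo $v$;
\item[(ii)] $v:E_s\to E_s(d)$ is null-homotopic for every $s$.
\end{itemize}
The periodic complex $\overline E=E_s/vE_s$ is then independent of $s$. Shifts and degree shifts of families are families.

\begin{lem}\label{constant}
For two families $E$ and $E'$, the dimension of $\Hom(E_s,E'_s)$ is independent of $s$. If $\Hom(E_s,E'_s(-d)[1])=0$ for one value of $s$, then the reduction map
$\Hom(E_s,E'_s)\to\Hom(\overline E,\overline{E'})$ on homotopy classes is bijective for all $s$.
\end{lem}

\begin{proof}
By (ii), the sequence $0\to E'_s(-d)\xrightarrow{v}E'_s\to\overline{E'}\to0$ induces an exact sequence
$$0\to\Hom(E_s,E'_s)\to\Hom(\overline E,\overline{E'})\to\Hom(E_s,E'_s(-d)[1])\to0 .$$
The outer terms are cohomology groups of complexes of finite dimensional spaces with differentials polynomial in $s$. Their dimensions are therefore upper semicontinuous on the affine line. The sum of these dimensions is constant, so both are constant. The second claim follows from the same sequence.
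\end{proof}

\begin{lem}\label{deform}
Let $(E,\delta)$ be a factorization of $\varepsilon t^r$, and let $\eta:E\to E(d)[-1]$ be a homotopy with $\delta\eta+\eta\delta=v$. If the endomorphism $u=v^{n-2}\eta^2$ of $E$ is nilpotent, then there is a family with $\delta_\varepsilon=\delta$.
\end{lem}

\begin{proof}
Since $E(nd)[-2]=E$, the map $u$ is indeed an endomorphism, and $v^{n-1}\eta$ has the same degree as $\delta$. Moreover, $u$ commutes with $\eta$ and $\delta$. As $u$ is nilpotent, the power series solution
$$\varphi=(s-\varepsilon)-(s-\varepsilon)^2u+2(s-\varepsilon)^3u^2-\cdots$$
of $\varphi+u\varphi^2=s-\varepsilon$ is a polynomial in $s$ and $u$. Put $\delta_s=\delta+\varphi v^{n-1}\eta$. Then
$$\delta_s\circ\delta_s=v^n(\varepsilon+\varphi+u\varphi^2)=st^r,\qquad
\delta_s\eta+\eta\delta_s=v(1+2u\varphi).$$
Condition (i) holds because $n\geq2$. Condition (ii) holds because $1+2u\varphi$ is an automorphism of $E_s$.
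\end{proof}

\subsection{Rigid factorizations}
The \emph{folding functor} $F:\mathcal D\to\M_0$ is defined by $FB=\bigoplus_{m\in\Z}\Theta^mB$, a sum which is finite in each cohomological degree. There are isomorphisms
\begin{equation}\label{fold}
\Hom(FB,FB')=\bigoplus\nolimits_m\Hom(B,\Theta^mB')
\end{equation}
compatible with composition. If $B$ and $B'$ are indecomposable and $FB\cong FB'$, then $1_B$ is a sum of maps factoring through objects $\Theta^mB'$. Since $\End(B)$ is local, $B\cong\Theta^mB'$ for some $m$.

A factorization $E$ is \emph{rigid} if $\Hom(E,E[1])=0$.

\begin{lem}\label{gradable}
\begin{itemize}
\item[(1)] Up to isomorphism, there are only finitely many rigid factorizations of $st^r$ with given terms.
\item[(2)] Every rigid factorization of $0$ is isomorphic to $FB$ for some $B\in\mathcal D$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $E^0$ and $E^1$. The pairs $(\delta^0,\delta^1)$ defining a factorization form an affine scheme $V$ of finite type, on which $G=\Aut(E^0)\times\Aut(E^1)$ acts. The cokernel of the differential of the orbit map at $\delta$ is $\Hom(E,E[1])$. So the orbit of a rigid factorization is open. Each irreducible component of $V$ meets at most one open orbit, which proves (1).

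Let $s=0$. Then $\kk^*$ acts on $V$ by scaling $\delta^1$, and this action commutes with $G$. Being connected, $\kk^*$ preserves each of the finitely many open orbits. Hence the stabilizer of a rigid $\delta$ in $G\times\kk^*$ maps onto $\kk^*$, and so does a maximal torus of it. The stabilizer therefore contains a one-parameter subgroup whose second component is $z\mapsto z^c$ with $c>0$.

The first component gives weight decompositions $E^0=\bigoplus_aE^0_a$ and $E^1=\bigoplus_aE^1_a$, such that $\delta^0$ preserves weights and $\delta^1$ lowers them by $c$. For $0\leq a<c$ we obtain a bounded complex $B_a$ with
$$B_a^{2m}=E^0_{a-mc}(mr),\qquad B_a^{2m+1}=E^1_{a-mc}(mr).$$
Then $E=F(\bigoplus_aB_a)$.
\end{proof}

\subsection{Small objects}
We call $E\in\M_s$ \emph{small} if it is exceptional and
$$\Hom^*(E,E(d))=0=\Hom^*(E,E(-d)).$$
We call $B\in\mathcal D$ \emph{small} if $FB$ is small. By \eqref{fold}, this means that $B$ is exceptional and $\Hom^*(B,B(j))=0$ for all nonzero $j\equiv0,\pm d\pmod r$. Then $v$ kills the cohomology of $B$, so $B\in\T_\infty$. By \eqref{central}, smallness is preserved by $G_r$ and by $C_{G_\infty}(\Theta)$.

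\begin{prop}\label{pi}
There is a surjection $\pi$ from the isomorphism classes of small objects of $\T_\infty$ to those of $\T_r$, characterized by $\pi B\cong E_1$ for every family with $E_0\cong FB$. It has the following properties.
\begin{itemize}
\item[(1)] The fibres of $\pi$ are the orbits of $\Theta$.
\item[(2)] $\pi$ commutes with $(1)$, $[1]$ and $\Se$, and $\pi\iota M\cong\iota M$ for exceptional $M\in D^b(H)$.
\item[(3)] $\dim\Hom(\pi B,\pi B')=\sum_m\dim\Hom(B,\Theta^mB')$.
\item[(4)] Let $B=\bigoplus_iB_i$ with all $B_i$ small and $\Hom^*(\pi B_i,\pi B_j(-d))=0$ for all $i,j$. Then $\End(\bigoplus_i\pi B_i)\cong\bigoplus_m\Hom(B,\Theta^mB)$ as algebras, compatibly with the idempotents of the summands.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{constant}, if one member of a family is small, then all are. Suppose that two such families satisfy $E_\varepsilon\cong E'_\varepsilon$ for some $\varepsilon$. By the same lemma, reduction modulo $v$ is fully faithful on $\{E_s,E'_s\}$ for every $s$. Since $\overline E\cong\overline{E'}$, we get $E_s\cong E'_s$ for all $s$.

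Let $B$ be small. Then $v$ is null-homotopic on $B$, and any homotopy is nilpotent because $B$ is bounded. By Lemma \ref{deform}, $FB$ belongs to a family. So $\pi$ is well defined, and (1) holds.

For surjectivity, let $E\in\T_r$ be small and minimal. Choose $\eta$ with $\delta\eta+\eta\delta=v$. We claim that $u=v^{n-2}\eta^2$ is nilpotent. The algebra of chain endomorphisms of $E$ is finite dimensional and local, so otherwise $u$ is invertible. This forces $n=2$, and $\eta$ identifies the terms of $E$ with those of $E(d)[-1]$. The classes of the objects $\iota S_i(j)$ generate the Grothendieck group of $\T_r$. So \eqref{betti} shows that the Euler form satisfies $\chi(E,-)=\chi(E(d)[-1],-)$. This is impossible, since smallness gives
$$\chi(E,E)=1,\qquad\chi(E(d)[-1],E)=0 .$$
Hence $E=E_1$ for some family. The small object $E_0$ is of the form $FB$ by Lemma \ref{gradable}, and $E\cong\pi B$.

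Tensoring with a bounded projective bimodule resolution of $DH$ takes families to families, so $\pi$ commutes with $\Se$. The tensor product of $M$ with $(t,st^{r-1})$ is a family joining $F\iota M$ to $\iota M$, and these objects are small by \eqref{xsmall}. This gives (2). Properties (3) and (4) follow from Lemma \ref{constant} and \eqref{fold}.
\end{proof}

\section{Derived Picard groups as centralizers}\label{S4}

The assumptions of Section \ref{S3} remain in force until Theorem \ref{main}. Put $C=C_{G_\infty}(\Theta)$.

\subsection{Descent of autoequivalences}
Let $U=\bigoplus_{j=0}^{d-1}R(j)$ and $\Lambda=\bigoplus_m\Hom(U,U(md))$. The graded algebra $\Lambda$ is the tensor product of $H$ with the path algebra of an oriented cycle of length $d$. It has finite global dimension, and it is free of finite rank over its centre $\kk[v]$. Graded $\Lambda$-modules are the same as graded $R$-modules, with the degree shift of $\Lambda$ corresponding to $(d)$. In this language $\M_s$ consists of the factorizations of $sv^n$ over $\Lambda$.

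By a \emph{kernel} we mean a bounded complex of graded $\Lambda^{op}\otimes_{\kk[v]}\Lambda$-modules which are finitely generated projective on each side, and which is invertible in the derived category of such bimodules.

\begin{lem}\label{kernel}
Every $g\in C$ is the restriction of $-\otimes_\Lambda K$ to $\T_\infty$ for some kernel $K$.
\end{lem}

\begin{proof}
We first extend $g$ to $\mathcal D$. The derived category of complexes of graded $R$-modules with $t$-torsion cohomology is compactly generated, with compact objects $\T_\infty$. The standard equivalence $g$ extends to it, and the extension commutes with $(d)$. It preserves the subcategory
$$\mathcal D'=\Big\{Z\ \Big|\ \sum\nolimits_a\dim\Hom^*(\Se^aW,Z)<\infty\text{ for all }W\in\T_\infty\Big\}.$$
Since $\Se^h$ is $(-h)$ up to shift, this condition is equivalent to $\sum_j\dim\Hom^*(X(j),Z)<\infty$. It says that the cone of $t$ on $Z$ has finite dimensional cohomology, or equivalently that the total cohomology of $Z$ is artinian. So $\mathcal D'$ is the thick subcategory generated by the degree shifts of $R[t^{-1}]/R$.

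Tensoring with the complex $R\to R[t^{-1}]$ sends $R$ to $(R[t^{-1}]/R)[-1]$ and is bijective on the spaces $\Hom^*(R,R(j))$. It is thus an equivalence $\mathcal D\to\mathcal D'$. It commutes with $(1)$ and is isomorphic to the identity on $\T_\infty$. We obtain an extension of $g$ to $\mathcal D$ which commutes with $(d)$.

Now $gU$ is a graded tilting complex over $\Lambda$, and $g$ gives an isomorphism of graded algebras
$$\Lambda\cong\bigoplus\nolimits_m\Hom(gU,gU(md)).$$
Multiplication by $v$ is a nonzero central element of degree one on the right. So it corresponds to a nonzero scalar multiple of $v$ on the left. After rescaling $t$ in $\Lambda$, the isomorphism is $\kk[v]$-linear.

For an algebra projective over a commutative base ring, a tilting complex whose endomorphism algebra is also projective over the base extends to a two-sided tilting complex \cite{Ri,Ke}. The construction respects gradings. We apply it over $\kk[v]$, and let $K$ be a sufficiently long truncated projective resolution of the resulting bimodule complex. Then $K$ is a kernel, and $-\otimes_\Lambda K$ agrees with $g$ on all the objects $P_i[t](j)$.

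So $g^{-1}\circ(-\otimes_\Lambda K)$ fixes the indecomposable graded projectives. It therefore fixes the graded simples, and preserves $\T_\infty$. It also fixes $X_i$, the cone of the nonzero map $P_i[t](-1)\to P_i[t]$, which is unique up to scalar. Lemma \ref{rigid} now applies.
\end{proof}

\begin{prop}\label{rho}
There is a homomorphism $\rho:C\to G_r$ such that $\rho(g)\pi B\cong\pi gB$ for all small $B$. It preserves $(1)$, $[1]$ and $\Se$, and its kernel is $\langle\Theta\rangle$.
\end{prop}

\begin{proof}
Choose $K$ for $g$ as in Lemma \ref{kernel}. The two actions of $v$ on $K$ agree. Hence the total tensor product $E\otimes_\Lambda K$ is a factorization of $sv^n$ whenever $E$ is, and families go to families.

A bounded acyclic complex of bimodules, projective on each side, is an iterated extension of cones of identity maps of such bimodules. Its tensor product with $E$ is thus contractible. So quasi-isomorphic kernels give isomorphic functors, and $-\otimes_\Lambda K$ is an autoequivalence of $\T_r$. Call it $\rho(g)$.

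If $E$ is a family with $E_0\cong FB$, then $E_0\otimes_\Lambda K\cong FgB$. This gives $\rho(g)\pi B\cong\pi gB$. By Lemma \ref{rigid} and Proposition \ref{pi}(2), this formula shows that $\rho$ is independent of the choices, is multiplicative, and preserves $(1)$, $[1]$ and $\Se$. In particular $\rho(\Theta)=1$.

Conversely, let $\rho(g)=1$. Then $gX_i\cong\Theta^{m_i}X_i$ by Proposition \ref{pi}(1). For $i\leq j$ we have $\Hom(gX_i,gX_j)\neq0$, so $m_i=m_j$ by \eqref{homs}. Thus all $m_i$ are equal, and $g\in\langle\Theta\rangle$ by Lemma \ref{rigid}.
\end{proof}

\subsection{Lifting of autoequivalences}
Fix $\Phi\in G_r$. The objects $\Phi X_i$ are small, so we can choose small objects $Y_i\in\T_\infty$ with $\pi Y_i\cong\Phi X_i$. Put $Y=\bigoplus_iY_i$. By \eqref{xsmall} and Proposition \ref{pi}(4),
$$H\cong\bigoplus\nolimits_m\Hom(Y,\Theta^mY).$$
This is a $\Z$-grading of $H$. By (H2), after replacing each $Y_i$ within its $\Theta$-orbit, we may assume that it is concentrated in degree zero. Proposition \ref{pi}(3) then gives $\Hom^*(Y,Y)=\End(Y)\cong H$.

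Let $\Y$ be the thick subcategory generated by $Y$, and let $\lambda:D^b(H)\to\Y$ be any equivalence with $\lambda P_i\cong Y_i$. Since $\Phi$ commutes with $\Se$ and $(d)$, Proposition \ref{pi}, \eqref{homs} and our normalization give
\begin{align}
\Hom^*(\Y,\Theta^m\Y)&=0\quad\text{for }m\neq0,\label{y1}\\
\Hom^*(\Y,\Theta^m\Y(\pm d))&=0\quad\text{for all }m,\label{y2}\\
\Hom^*(\Y,\Theta^m\Se^a\Y)&=0\quad\text{for all }m\text{ and }a\not\equiv0,1\pmod r.\label{y3}
\end{align}
By \eqref{y1} and \eqref{y2}, $\lambda M$ is small for every exceptional $M\in D^b(H)$.

\begin{lem}\label{match}
We have $\pi\lambda M\cong\Phi\iota M$ for $M=\nu^jP_i$ and for $M=\nu^jS_i$, for all $i$ and all $j\geq0$.
\end{lem}

\begin{proof}
Let $M$ be exceptional. By \eqref{y3} and Proposition \ref{pi}(3), the object $\Phi^{-1}\pi\lambda M$ satisfies the condition in \eqref{perp}. So it equals $\iota M^\sharp$ for some $M^\sharp\in D^b(H)$. By \eqref{y1}, the assignment $M\mapsto M^\sharp$ preserves the dimensions of morphism spaces in every degree. It fixes each $P_i$.

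Suppose that it fixes each $\nu^jP_i$. The object $\nu^jS_l$ is determined by the dimensions of the spaces $\Hom(\nu^jP_i,-[b])$, for all $i$ and $b$, so it is fixed too. In turn, $\nu^{j+1}P_l=\nu^jI_l$ is determined by the dimensions of the spaces $\Hom(\nu^jS_i,-[b])$, as one sees from minimal injective resolutions. The claim follows by induction on $j$.
\end{proof}

\begin{lem}\label{embed}
There is a fully faithful standard functor $g:\T_\infty\to\T_\infty$ which commutes with $\Se$ and $\Theta$ and satisfies $gX_i\cong Y_i$ for all $i$.
\end{lem}

\begin{proof}
In $\T_r$ we have $\Se^rX_i=\iota(\nu^rP_i)[r-2]$. By Lemma \ref{match} and Proposition \ref{pi}(1), there are integers $m_i$ with
\begin{equation}\label{period}
\Se^rY_i\cong\Theta^{m_i}\lambda(\nu^rP_i)[r-2].
\end{equation}
By \eqref{y1} and the connectedness of the poset, all $m_i$ equal one integer $m$. So $\Se^r\Y=\Theta^m\Y$. Since $\Se^{rh}$ is $\Theta^{-h}$ up to shift, we get $\Theta^{mh}\Y=\Theta^{-h}\Y$. Hence $m=-1$ by \eqref{y1}.

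It follows from \eqref{y1} that $\Hom^*(\Y,\Se^{br}\Y)=0$ for $b\neq0$. Serre duality gives the same vanishing for $\Se^{br+1}$. Together with \eqref{y3}, this shows that $\Hom^*(Y,\Se^aY)$ is $H$ for $a=0$, is $DH$ for $a=1$, and vanishes otherwise. All these morphisms have degree zero.

Thus the objects $\Se^aY_i$ form a copy of $\widehat H$ with no morphisms of nonzero degree. This defines a fully faithful standard functor $g$ with $g\Se^aX_i\cong\Se^aY_i$. Its image is stable under $\Se^{\pm1}$, so $g$ commutes with $\Se$. The image is also stable under $\Theta^{\pm1}$, because $\Theta\Y=\Se^{-r}\Y$.

We may take $\lambda=g\iota$. Then \eqref{period} reads
$$\Theta gX_i\cong g\big(\Se^{-r}\iota(\nu^rP_i)[r-2]\big)=g\Theta X_i .$$
So $g^{-1}\Theta g=\Theta$ by Lemma \ref{rigid}.
\end{proof}

\begin{lem}\label{dense}
The functor $g$ is an equivalence.
\end{lem}

\begin{proof}
By \eqref{central}, $g$ commutes with $(d)$, so it preserves small objects. By Proposition \ref{pi}, the rule
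$$f(\pi B)=\Phi^{-1}\pi gB$$
defines an injective map $f$ from the set of isomorphism classes of small objects of $\T_r$ to itself. This map preserves the dimensions of morphism spaces and commutes with $\Se$ and $[1]$.

By Lemma \ref{match} with $\lambda=g\iota$, the map $f$ fixes
$$\iota S_i(j)=\Se^{-j}\iota(\nu^jS_i)[j]$$
for $j\geq0$, and hence for all $j$, since $(r)=[2]$. By \eqref{betti}, $f$ preserves the terms of minimal factorizations. There are only finitely many small objects with given terms, by Lemma \ref{gradable}(1). So $f$ is bijective.

In particular, $\Phi^{-1}X_i=f(\pi B)$ for some $B$. Then $\pi gB\cong\pi X_i$, and $X_i\cong g\Theta^mB$ for some $m$. The image of $g$ is a thick subcategory which is stable under $\Se^{\pm1}$ and contains $X$. It is therefore all of $\T_\infty$.
\end{proof}

Theorem A is now a matter of collecting the pieces.

\begin{thm}\label{main}
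Assume that $r\geq3$ does not divide $h$, and put $d=\gcd(r,h)$. Then
$$G_r\cong C_{G_\infty}(\Theta)/\langle\Theta\rangle,\qquad
G_r/N\cong C_{G_\infty}((d))/\langle N,(d)\rangle .$$
\end{thm}

\begin{proof}
For $d=1$ the first isomorphism is Proposition \ref{coprime}. Let $d\geq2$. Since $r\nmid h$, we have $r=nd$ with $n\geq2$. Given $\Phi\in G_r$, Lemmas \ref{embed} and \ref{dense} provide $g\in C$ with
$$\rho(g)X_i\cong\pi Y_i\cong\Phi X_i .$$
So $\rho(g)=\Phi$ by Lemma \ref{rigid}, and Proposition \ref{rho} gives the first isomorphism. The second follows from \eqref{central}.
\end{proof}

\section{Braid groups for Dynkin quivers}\label{S5}

In this section $\kk=\mathbb C$ and $H=\kk Q$ for a Dynkin quiver $Q$. We use $h$, $\mathbf B$ and $\Gamma$ as in Theorem B; then $\nu^h$ is a shift \cite[Theorem 4.1]{MY}. Changing the orientation does not change the derived categories, so we take $Q$ bipartite. Then $H$ is the incidence algebra of a poset whose order complex is a tree.

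Let $J_0$ be the set of minimal elements and $J_1$ its complement. Write $s_i$ for the standard generators of $\mathbf B$, and put
$$\gamma=\prod\nolimits_{i\in J_0}s_i\,\prod\nolimits_{j\in J_1}s_j .$$
Let $w_0$ be the longest element of the Weyl group. By \cite{BS}, the centre of $\mathbf B$ is $\langle\gamma^h\rangle$, and a diagram automorphism of $\mathbf B$ is inner exactly when it is $1$ or $-w_0$. The group of diagram automorphisms is generated by $\Aut(Q)$ and $-w_0$. Hence the image of $\mathbf B\rtimes\Aut(Q)$ in $\Aut(\mathbf B)$ is
$$\mathbf A=(\mathbf B/\langle\gamma^h\rangle)\rtimes\Gamma .$$

\subsection{Autoequivalences of the repetitive algebra}
Projective $\widehat H$-modules are graded projective modules over the zigzag algebra $H\ltimes DH$. The twist functors of \cite{HK,RZ,ST} give elements $T_i\in G_\infty$ with triangles
$$\bigoplus\nolimits_a\Hom^*(\Se^aX_i,B)\otimes\Se^aX_i\to B\to T_iB\to .$$
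Let $\mathcal C$ be the perfect derived category of $H\ltimes DH$, viewed as a dg algebra with $DH$ in degree $2$ and zero differential. Combining the two gradings gives an exact functor $\kappa:\T_\infty\to\mathcal C$ with $\kappa\Se\cong[2]\kappa$ and
$$\Hom(\kappa B,\kappa B')=\bigoplus\nolimits_a\Hom(B,\Se^aB'[-2a]).$$
Put $O_i=\kappa X_i$ for $i\in J_0$ and $O_j=\kappa X_j[-1]$ for $j\in J_1$. Then $\mathcal C$ is the $2$-Calabi--Yau category of $Q$, and the $O_i$ are the simple objects of its standard heart. The functor $\kappa$ carries $T_i$ to the spherical twist along $O_i$. We use two known theorems.
\begin{itemize}
\item[(B1)] These spherical twists define a faithful action of $\mathbf B$ on $\mathcal C$ (Brav and Thomas \cite{BT}).
\item[(B2)] Every stability condition on $\mathcal C$ is in the $\mathbf B$-orbit of one whose heart is standard \cite[Theorem 1.2]{BDL}. In particular, $\mathbf B$ acts transitively on the finite length hearts of bounded $t$-structures. See also \cite{HW,MiY}.
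\end{itemize}
The next proposition is a routine consequence. For ungraded zigzag algebras of types $A$ and $D$, compare \cite{No}.

\begin{prop}\label{infty}
There is an isomorphism $G_\infty/N\cong\mathbf A$ which sends $(1)$ to $\gamma$.
\end{prop}

\begin{proof}
We begin with an observation: if $g\in G_\infty$ and each $\kappa gX_i$ is a shift of $\kappa X_i$, then $g\in N$. Indeed, the argument after \eqref{fold} gives $gX_i\cong\Se^{a_i}X_i[b_i]$. For $i<j$, the space $\Hom(X_i,\Se^aX_j[b])$ is nonzero only for $a=b=0$. So $a_i$ and $b_i$ are independent of $i$, and Lemma \ref{rigid} applies.

By this observation the $T_i$ satisfy the braid relations modulo $N$. We obtain a homomorphism
$$\psi:\mathbf B\rtimes\Aut(Q)\to G_\infty/N .$$

\emph{Step 1: $\psi$ is surjective.} Let $g\in G_\infty$. Replace $X_i$ by $gX_i$ in the definition of $O_i$. The resulting objects generate $\mathcal C$ and have the same graded morphism dimensions as the $O_i$. So they are the simple objects of a finite length heart. By (B2), after multiplying $g$ by twists, they are a permutation of the $O_i$. This permutation is a diagram automorphism.

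Again by (B2), some $\beta_0\in\mathbf B$ sends the standard heart to its shift by $[1]$. On the Grothendieck group, $\beta_0$ acts as an element of the Weyl group which makes all simple roots negative, that is, as $w_0$. So $\beta_0[-1]$ permutes the $O_i$ by $-w_0$. Using this element and $\Aut(Q)$, we make the permutation trivial. Then $g\in N$.

\emph{Step 2: the kernel of $\psi$ is the centralizer of $\mathbf B$.} By the observation, $(\beta,\sigma)$ lies in the kernel exactly when $\beta O_{\sigma i}$ is a shift of $O_i$ for all $i$. If this holds, the twists along these two objects agree. So $\beta s_{\sigma i}\beta^{-1}=s_i$ by (B1).

Conversely, assume these equalities and put $E=\beta O_{\sigma i}$. Then $s_iE\cong E[-1]$. Since $\Hom(E,E[-1])=0$, the triangle defining $s_iE$ shows that $E$ is a summand of $\Hom^*(O_i,E)\otimes O_i$. So $E$ is a shift of $O_i$. This proves $G_\infty/N\cong\mathbf A$.

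\emph{Step 3: $\psi(\gamma)=(1)$.} Let $T'$ and $T''$ be the products of the twists over $J_0$ and $J_1$ respectively. We have $T_iX_i\cong\Se^{-1}X_i[1]$ and $X_i(1)=\Se^{-1}\iota I_i[1]$ for all $i$.

For $j\in J_1$, the object $T'X_j$ is the cone of $\bigoplus_{i<j}X_i\to X_j$, which is $\iota S_j=\iota I_j$. Hence $T'T''X_j\cong X_j(1)$.

For $i\in J_0$, apply $T'$ to the triangle $\bigoplus_{j>i}\Se^{-1}X_j\to X_i\to T''X_i\to$. We find $T'T''X_i\cong\Se^{-1}\iota M[1]$, where $M$ is an extension of $\bigoplus_{j>i}S_j$ by $S_i$. The module $M$ is indecomposable and has the dimension vector of $I_i$. So $M\cong I_i$ by Gabriel's theorem, and $T'T''X_i\cong X_i(1)$. Lemma \ref{rigid} gives $T'T''=(1)$.
\end{proof}

\subsection{The derived Picard groups}

\begin{thm}\label{dynkin}
Assume that $r\geq3$ does not divide $h$, and put $d=\gcd(r,h)$. Then
$$\DPic(\kk Q\otimes\kk A_{r-1})/\langle\Se,[1]\rangle\cong
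\big(C_{\mathbf B}(\gamma^d)/\langle\gamma^d\rangle\big)\rtimes\Gamma .$$
\end{thm}

\begin{proof}
The central subgroup $N$ of $G_\infty$ is free abelian of rank two, and it contains $(h)$. Suppose that $g(d)g^{-1}=(d)z$ with $z\in N$. Taking $h$-th powers gives $z^h=1$, so $z=1$. Hence $C_{G_\infty}((d))$ is the full preimage of $C_{\mathbf A}(\gamma^d)$. Theorem \ref{main} and Proposition \ref{infty} yield
$$G_r/N\cong C_{\mathbf A}(\gamma^d)/\langle\gamma^d\rangle .$$
The group $\Gamma$ fixes $\gamma$. A commutator in $\mathbf B$ has exponent sum zero, so it lies in $\langle\gamma^h\rangle$ only if it is trivial. Thus $C_{\mathbf A}(\gamma^d)=(C_{\mathbf B}(\gamma^d)/\langle\gamma^h\rangle)\rtimes\Gamma$. Since $d$ divides $h$, the result follows.
\end{proof}

The element $\gamma^d$ is an $e$-th root of the full twist $\gamma^{h_Q}$, where $e=h_Q/d$. By \cite[Theorem 12.4]{Be}, the image of any $e$-th root in the Weyl group is a regular element, and the centralizer of the root is the braid group of the centralizer $W_e$ of that element. By \cite{Sp}, $W_e$ is a complex reflection group whose degrees are the degrees of the Weyl group divisible by $e$.

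Write $\overline{\mathbf B}(\Delta)$ for the Artin group of type $\Delta$ modulo its centre. In the table, $\mathrm G_m$ denotes a Shephard--Todd group.

\begin{cor}\label{table}
Let $Q$ be of type $D_4$, $E_6$, $E_7$ or $E_8$, and let $r$ and $d$ be as in Theorem \ref{dynkin}. For $d=1$, the group $G_r/N$ is the symmetric group $\mathfrak S_3$ in type $D_4$ and is trivial otherwise. For $d>1$ it is as follows.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$Q$&$h$&$d$&$W_e$&$G_r/N$\\
\midrule
$D_4$&$3$&$3$&$W(D_4)$&$\overline{\mathbf B}(D_4)\rtimes\mathfrak S_3$\\
\midrule
$E_6$&$12$&$2$&$\mathrm G_5$&$\overline{\mathbf B}(B_2)$\\
&&$3$&$\mathrm G_8$&$\overline{\mathbf B}(A_2)$\\
&&$4$&$\mathrm G_{25}$&$\overline{\mathbf B}(A_3)$\\
&&$6$&$W(F_4)$&$\overline{\mathbf B}(F_4)$\\
&&$12$&$W(E_6)$&$\overline{\mathbf B}(E_6)$\\
\midrule
$E_7$&$9$&$3$&$\mathrm G_{26}$&$\overline{\mathbf B}(B_3)$\\
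&&$9$&$W(E_7)$&$\overline{\mathbf B}(E_7)$\\
\midrule
$E_8$&$15$&$3$&$\mathrm G_{16}$&$\overline{\mathbf B}(A_2)$\\
&&$5$&$\mathrm G_{32}$&$\overline{\mathbf B}(A_4)$\\
&&$15$&$W(E_8)$&$\overline{\mathbf B}(E_8)$\\
\bottomrule
\end{tabular}
\end{center}
The types $D_4$, $E_6$ and $E_8$ give $\Aut(\svect)/\langle\Se,[1]\rangle$ for the weight types $(3,3,r)$, $(3,4,r)$ and $(3,5,r)$ respectively.
\end{cor}

\begin{proof}
The groups $W_e$ are listed in \cite{Sp}, and $W_e$ is cyclic for $d=1$. Their braid groups are the Artin groups shown, or $\Z$ for $d=1$ \cite{BMR}. In each case the centre is infinite cyclic. It remains to see that $\gamma^d$ generates it.

Choose a generator $z$ of which $\gamma^d$ is a positive power. Then $z$ is an $e'$-th root of the full twist for a multiple $e'$ of $e$, and it has the same centralizer as $\gamma^d$. So $W_{e'}=W_e$, and $e'$ divides all degrees of $W_e$. In every case their greatest common divisor is $e$. Hence $z=\gamma^d$.

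The last assertion follows from \cite[Theorem 6.1]{KLM}, since $\kk A_2\otimes\kk A_m$ is derived equivalent to a path algebra of type $D_4$, $E_6$, $E_8$ for $m=2,3,4$ respectively \cite{La}.
\end{proof}

\begin{exm}\label{sharp}
Consider $\kk A_2\otimes\kk A_5$, which is derived equivalent to the tubular canonical algebra of type $(2,3,6)$. With $Q=A_2$ and $r=6$, Theorem \ref{dynkin} gives
$$G_r/N\cong\overline{\mathbf B}(A_2)\cong\mathrm{PSL}_2(\Z),$$
in agreement with \cite{LM}. The same algebra arises from $Q=A_5$ and $r=3$, where $r$ divides $h=6$. The formula would then give $\overline{\mathbf B}(B_3)$. This group has infinite abelianization, whereas $\mathrm{PSL}_2(\Z)$ does not. So the hypothesis $r\nmid h$ cannot be dropped from Theorems A and B.
\end{exm}

\begin{thebibliography}{99}

\bibitem{BDL} A. Bapat, A. Deopurkar and A. M. Licata, \emph{Spherical objects and stability conditions on 2-Calabi--Yau quiver categories}, Math. Z. 303 (2023); arXiv:2108.09155.

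\bibitem{Be} D. Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. 181 (2015).

\bibitem{BT} C. Brav and H. Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. 351 (2011).

\bibitem{BS} E. Brieskorn and K. Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. 17 (1972).

\bibitem{BMR} M. Brou\'e, G. Malle and R. Rouquier, \emph{Complex reflection groups, braid groups, Hecke algebras}, J. Reine Angew. Math. 500 (1998).

\bibitem{CC} M. Caorsi and S. Cecotti, \emph{Homological S-duality in 4d $\mathcal N=2$ QFTs}, arXiv:1612.08065.

\bibitem{CD} S. Cecotti and M. Del Zotto, \emph{Higher S-dualities and Shephard--Todd groups}, arXiv:1507.01799.

\bibitem{Ch} X.-W. Chen, \emph{A note on standard equivalences}, Bull. Lond. Math. Soc. 48 (2016).

\bibitem{Fr} C. Fraser, \emph{Braid group symmetries of Grassmannian cluster algebras}, Selecta Math. 26 (2020).

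\bibitem{FU} M. Futaki and K. Ueda, \emph{Homological mirror symmetry for Brieskorn--Pham singularities}, Selecta Math. 17 (2011).

\bibitem{GS} A. Goncharov and L. Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.

\bibitem{HW} W. Hara and M. Wemyss, \emph{Spherical objects in dimensions two and three}, arXiv:2205.11552.

\bibitem{HK} R. S. Huerfano and M. Khovanov, \emph{A category for the adjoint representation}, J. Algebra 246 (2001).

\bibitem{Ke} B. Keller, \emph{Bimodule complexes via strong homotopy actions}, Algebr. Represent. Theory 3 (2000).

\bibitem{KMV} B. Keller, D. Murfet and M. Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. 147 (2011).

\bibitem{KLM} D. Kussin, H. Lenzing and H. Meltzer, \emph{Triangle singularities, ADE-chains, and weighted projective lines}, Adv. Math. 237 (2013).

\bibitem{KLM2} D. Kussin, H. Lenzing and H. Meltzer, \emph{Nilpotent operators and weighted projective lines}, J. Reine Angew. Math. 685 (2013).

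\bibitem{La} S. Ladkani, \emph{On derived equivalences of lines, rectangles and triangles}, J. Lond. Math. Soc. 87 (2013).

\bibitem{LM} H. Lenzing and H. Meltzer, \emph{The automorphism group of the derived category for a weighted projective line}, Comm. Algebra 28 (2000).

\bibitem{Ma} J.-M. Maranda, \emph{On $\mathfrak P$-adic integral representations of finite groups}, Canad. J. Math. 5 (1953).

\bibitem{MY} J. Miyachi and A. Yekutieli, \emph{Derived Picard groups of finite-dimensional hereditary algebras}, Compos. Math. 129 (2001).

\bibitem{MiY} Y. Mizuno and D. Yang, \emph{Derived preprojective algebras and spherical twist functors}, arXiv:2407.02725.

\bibitem{No} A. Nordskova, \emph{Derived Picard groups of symmetric representation-finite algebras of type $D$}, arXiv:2112.09257.

\bibitem{Ri} J. Rickard, \emph{Derived equivalences as derived functors}, J. Lond. Math. Soc. 43 (1991).

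\bibitem{RZ} R. Rouquier and A. Zimmermann, \emph{Picard groups for derived module categories}, Proc. Lond. Math. Soc. 87 (2003).

\bibitem{ST} P. Seidel and R. P. Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).

\bibitem{Sp} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974).

\bibitem{Ye} A. Yekutieli, \emph{Dualizing complexes, Morita equivalence and the derived Picard group of a ring}, J. Lond. Math. Soc. 60 (1999).

\end{thebibliography}

\end{document}
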